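\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}^{2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{White noise solutions of 2D Euler equations from point vortices of one sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of a theorem of F. Flandoli: from almost every realization of white noise on the torus starts a weak solution of the 2D Euler equations which is a limit of classical solutions. White noise is approximated by identical positive vortices on a constant background. Such vortices never collide, and one Gronwall inequality shows that they are limits of smooth solutions. The equation passes to the limit by lower semicontinuity.
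\end{abstract}

\section{Introduction}

This note concerns the Euler equations on $\T=\mathbb{R}^{2}/\mathbb{Z}^{2}$, over a fixed time interval $[0,T]$,
\begin{equation}
\partial_{t}\omega+u\cdot\nabla\omega=0,\qquad u=K\ast\omega, \label{Euler}
\end{equation}
where $K$ is the Biot-Savart kernel. Three classes of solutions will appear.

\begin{enumerate}
\item Smooth solutions. Every $\omega_{0}\in C^{\infty}(\T)$ generates a solution in $C^{\infty}([0,T]\times\T)$. It is transported by an area preserving flow, so that its integral is constant and it is nonnegative if $\omega_{0}$ is (see \cite{MPbook}). This is the only theorem on Euler equations that we use without proof.

\item Point vortices. Like smooth solutions, they satisfy the weak vorticity formulation of Delort and Schochet \cite{Delort,Schochet}: for all $\phi\in C^{\infty}(\T)$,
\begin{equation}
\frac{d}{dt}\ip{\omega_{t}}{\phi}=\ip{\omega_{t}\otimes\omega_{t}}{H_{\phi}},\qquad H_{\phi}(x,y):=\tfrac12K(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y)). \label{weak}
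\end{equation}

\item The stationary random solutions of Albeverio and Cruzeiro \cite{AC}, which are distributed at each time according to the law $\mu$ of white noise.
\end{enumerate}

Flandoli \cite{Fla} constructed solutions of the third class which are limits of classical ones. They live in $H^{-1-}=\bigcap_{\delta>0}H^{-1-\delta}(\T)$, but neither in $H^{-1}$ nor in the space $\mathcal{M}$ of finite signed measures, and the discontinuous kernel $H_{\phi}$ has to be cut off. As in \cite{Fla}, take a smooth $\theta$ with $0\leq\theta\leq1$, equal to $1$ near the origin and supported in a small ball, and set
\[
H_{\phi}^{n}(x,y):=\left(1-\theta\left(\frac{x-y}{\epsilon_{n}}\right)\right)H_{\phi}(x,y).
\]
Throughout, $\epsilon_{n}\in(0,1]$ is any fixed sequence with $\sum_{n}\epsilon_{n}^{2}<\infty$, for instance $\epsilon_{n}=1/n$.

\begin{theorem}
\label{main}There is a Borel set $\mathcal{IC}_{0}\subset H^{-1-}\setminus(H^{-1}\cup\mathcal{M})$ with $\mu(\mathcal{IC}_{0})=1$ such that every $\omega_{0}\in\mathcal{IC}_{0}$ is the initial value of a path $\omega\in C([0,T];H^{-1-})$ with the following properties.

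i) For every $\phi\in C^{\infty}(\T)$, the functions $s\mapsto\langle\omega_{s}\otimes\omega_{s},H_{\phi}^{n}\rangle$ converge in $L^{2}(0,T)$. Their limit, written $\ip{\omega_{s}\otimes\omega_{s}}{H_{\phi}}$, satisfies
\[
\ip{\omega_{t}}{\phi}=\ip{\omega_{0}}{\phi}+\int_{0}^{t}\ip{\omega_{s}\otimes\omega_{s}}{H_{\phi}}ds,\qquad t\in[0,T].
\]

ii) The path $\omega$ is the limit in $C([0,T];H^{-1-})$ of a sequence of smooth solutions of (\ref{Euler}).
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{Fla}. There the sequence $\epsilon_{n}$ is not explicit, the approximating solutions have bounded vorticity, and they converge uniformly in time against each smooth test function.
\end{remark}

The proof in \cite{Fla} approximates white noise by vortices with Gaussian intensities. Because these have both signs, it rests on two substantial theorems: the absence of collapse for almost every configuration \cite{DP,MPbook}, and the localization theorem of Marchioro and Pulvirenti for blobs of arbitrary signs \cite{MP93}. The extensions to transport noise \cite{FL} and to Gibbs ensembles \cite{GLR} also work with both signs.

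Our starting point is that negative vortices are unnecessary. On the torus a constant vorticity induces no velocity, so all the negative vorticity may be placed in a constant background, where it has no effect on the motion. What moves is a positive measure. Collapse is then excluded by conservation of energy. Localization becomes a direct computation (Proposition \ref{blobs}), since for a positive measure one test function controls the mass far from the vortices, and this mass enters (\ref{weak}) through a bounded kernel.

A second simplification concerns the limit. In \cite{Fla} the nonlinear term is first constructed by Wick calculus. It is then identified by means of a Skorokhod representation, and a further argument makes the null set independent of $\phi$. Here all of (i) follows from the finiteness of one lower semicontinuous functional (Lemma \ref{lemmaJ}), which has to be estimated only on point vortices. The Ascoli-Arzel\`a theorem and the scalar central limit theorem take the place of Simon's compactness criterion and of the central limit theorem in Hilbert spaces.

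Let us indicate what comes from earlier work. The route from smooth solutions to white noise through stationary vortices, with a second moment bound on the nonlinear term, is Flandoli's. Identical vortices on a neutralizing background are a classical model. Grotto \cite{Grotto}, who studies their Gibbs fluctuations at a fixed time, recalls both that they are weak solutions and that, when independent, they converge to white noise of zero average. Random vorticities with constant, Gaussian and Poisson parts are considered by Grotto and Peccati \cite{GP}. Our second moment bound is the variance computation for $U$-statistics \cite{Hoeffding}. The control of blobs by their moment of inertia goes back to \cite{MP83}, and global in time localization for blobs of one sign is due to Marchioro \cite{Mar}; see \cite{CS} for an interpretation of localization as stability. Proposition \ref{blobs} is a periodic version of Marchioro's result, proved with test functions that follow the vortices, as is done for Gross-Pitaevskii vortices in \cite{JS}. The contribution of this note is the reduction of Theorem \ref{main} to the case of one sign, together with the shorter passage to the limit.

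For completeness, the probabilistic statements of \cite{Fla} on Gaussian intensities and on initial densities are recovered in Section \ref{sect Gauss}. That section is not used for Theorem \ref{main}.

\subsection{Notations}

We use the real orthonormal basis $e_{k}(x)=\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x)$, $k\in\mathbb{Z}^{2}$, and write
\[
\lambda_{k}=1+|k|^{2},\qquad\Vert\omega\Vert_{H^{s}}^{2}=\sum_{k}\lambda_{k}^{s}\ip{\omega}{e_{k}}^{2}.
\]
The series $\sum_{k}\lambda_{k}^{-s}$ converges exactly when $s>1$. The space $\X=C([0,T];H^{-1-})$ carries the norms $\sup_{t}\Vert\omega_{t}\Vert_{H^{-1-\delta}}$, $\delta>0$, and is Polish. We call $\Sm$ the closure in $\X$ of the set of smooth solutions of (\ref{Euler}). Functions, and in particular constants, are identified with measures through Lebesgue measure. The letter $C$ denotes constants which may depend on $T$ and change from line to line.

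\section{White noise and the nonlinear term}

\subsection{White noise\label{sect WN}}

The measure $\mu$ is the law on $H^{-1-}$ under which $\ip{\omega}{\phi}$ is $N(0,\Vert\phi\Vert_{L^{2}}^{2})$ for every smooth $\phi$. The coefficients $\ip{\omega}{e_{k}}$ are then independent standard Gaussians. Hence they are almost surely unbounded, whereas those of a finite measure are bounded. Moreover
\[
\int\exp\left(-\Vert\omega\Vert_{H^{-1}}^{2}\right)\mu(d\omega)=\prod_{k}(1+2/\lambda_{k})^{-1/2}=0.
\]
Thus $H^{-1}\cup\mathcal{M}$ is contained in a Borel set of $\mu$-measure zero.

\subsection{The kernel and constant vorticities}

We have $K=\nabla^{\perp}G$, where $\nabla^{\perp}=(\partial_{2},-\partial_{1})$ and $\Delta G=\delta_{0}-1$, and we put $K(0)=0$. The function $G$ is even and smooth away from $0$, and $G-\frac{1}{2\pi}\log|x|$ is smooth near $0$, where its gradient vanishes by parity. Therefore $K$ is odd and
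\begin{equation}
|K(x)|\leq C/|x|,\qquad|K(x)\cdot x|\leq C|x|^{2}\qquad\text{for }0<|x|\leq1/2. \label{K}
\end{equation}
It follows that $H_{\phi}$ is symmetric and vanishes on the diagonal, that $H_{\phi}^{n}$ is smooth, and that
\begin{equation}
\sup|H_{\phi}|\leq C\Vert\phi\Vert_{C^{2}},\qquad\Vert H_{\phi}-H_{\phi}^{n}\Vert_{L^{2}}\leq C\epsilon_{n}\Vert\phi\Vert_{C^{2}}. \label{H}
\end{equation}
We shall apply these bounds with $\Vert e_{k}\Vert_{C^{2}}\leq C\lambda_{k}$.

As in \cite{Fla}, vorticities are not required to have zero average (white noise does not). Since $K\ast1=0$, adding a constant to a smooth solution gives a smooth solution, and so
\begin{equation}
\Sm+c=\Sm\qquad\text{for every }c\in\mathbb{R}. \label{shift}
\end{equation}
Similarly $\int H_{\phi}(x,y)\,dy=-\frac12G\ast(\nabla^{\perp}\cdot\nabla\phi)(x)=0$, which gives
\begin{equation}
\ip{(\nu+c)\otimes(\nu+c)}{H_{\phi}}=\ip{\nu\otimes\nu}{H_{\phi}}\qquad\text{for }\nu\in\mathcal{M},\ c\in\mathbb{R}. \label{shiftH}
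\end{equation}

\subsection{A functional which detects solutions}

For $g\in C([0,T])$ let $I(g)=\int_{0}^{T}|g'|^{2}dt$ if $g\in W^{1,2}(0,T)$, and $I(g)=\infty$ otherwise. By weak compactness in $L^{2}$, $I$ is lower semicontinuous under uniform convergence. For $\omega\in\X$ define
\[
R_{\phi}^{n}\omega(t)=\ip{\omega_{t}}{\phi}-\int_{0}^{t}\ip{\omega_{s}\otimes\omega_{s}}{H_{\phi}^{n}}ds,\qquad J(\omega)=\sum_{n}\sum_{k}\lambda_{k}^{-4}\,I(R_{e_{k}}^{n}\omega).
\]

\begin{lemma}
\label{lemmaJ}The functional $J:\X\rightarrow[0,\infty]$ is lower semicontinuous. If $J(\omega)<\infty$, then $\omega$ has property (i) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Expanding in the basis $e_{k}\otimes e_{l}$ one finds $|\ip{\omega\otimes\omega'}{f}|\leq\Vert\omega\Vert_{H^{-2}}\Vert\omega'\Vert_{H^{-2}}\Vert f\Vert_{H^{4}}$ for smooth $f$. Hence, for fixed $n$, the map $(\omega,\phi)\mapsto R_{\phi}^{n}\omega$ is continuous from $\X\times C^{\infty}(\T)$ to $C([0,T])$. So $J$ is a sum of nonnegative lower semicontinuous functions, which proves the first claim.

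Let $J(\omega)<\infty$. As $R_{\phi}^{n}\omega$ is linear in $\phi$, the Cauchy-Schwarz inequality gives
\begin{equation}
\sum_{n}I(R_{\phi}^{n}\omega)\leq\Vert\phi\Vert_{H^{4}}^{2}\,J(\omega) \label{CS}
\end{equation}
for trigonometric polynomials. The left-hand side is lower semicontinuous in $\phi$, so (\ref{CS}) holds for all smooth $\phi$. In particular $I(R_{\phi}^{n}\omega)$ is finite and tends to zero. This says that $t\mapsto\ip{\omega_{t}}{\phi}$ belongs to $W^{1,2}(0,T)$ and that $\langle\omega_{t}\otimes\omega_{t},H_{\phi}^{n}\rangle$ converges in $L^{2}(0,T)$ to its derivative, which is (i).
\end{proof}

\section{Point vortices of one sign}

\subsection{Definition for every initial condition}

Vortices with intensities $a_{1},\dots,a_{N}$ and distinct positions move according to
\begin{equation}
\frac{dX_{t}^{i}}{dt}=\sum_{j}a_{j}K(X_{t}^{i}-X_{t}^{j}),\qquad i=1,\dots,N. \label{ODE}
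\end{equation}
This vector field is smooth and divergence free on the set $U\subset(\T)^{N}$ of configurations of distinct points. The measure $\sum_{i}a_{i}\delta_{X_{t}^{i}}$ satisfies (\ref{weak}), because $K$ is odd:
\[
\frac{d}{dt}\sum_{i}a_{i}\phi(X_{t}^{i})=\sum_{i,j}a_{i}a_{j}K(X_{t}^{i}-X_{t}^{j})\cdot\nabla\phi(X_{t}^{i})=\sum_{i,j}a_{i}a_{j}H_{\phi}(X_{t}^{i},X_{t}^{j}).
\]
It is a continuous path in $H^{-1-}$, since $x\mapsto\delta_{x}$ is continuous with values in that space.

Assume now that all intensities are equal to $a>0$. Then (\ref{ODE}) reads $\dot{X}^{i}=a\nabla_{i}^{\perp}\mathcal{H}$, where
\[
\mathcal{H}(x^{1},\dots,x^{N})=\sum_{i<j}G(x^{i}-x^{j}),
\]
so $\mathcal{H}$ is conserved. As $G$ is bounded above and tends to $-\infty$ at the origin, the sets $\{\mathcal{H}\geq-L\}$ are compact in $U$. Hence the flow on $U$ is defined for all times. By Liouville's theorem it preserves Lebesgue measure.

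\subsection{Approximation by smooth solutions}

\begin{proposition}
\label{blobs}If all intensities are equal to $a>0$ and $X_{0}\in U$, then the path $t\mapsto a\sum_{i}\delta_{X_{t}^{i}}$ belongs to $\Sm$.
\end{proposition}

\begin{proof}
\textbf{Step 1}. Fix $r\in(0,1/8)$ such that $|X_{t}^{i}-X_{t}^{j}|\geq4r$ for $i\neq j$ and $t\in[0,T]$. Let $B_{i}=B_{i}(t)$ be the open disc of radius $r$ around $X_{t}^{i}$. Take a smooth $\chi:\T\rightarrow[0,1]$ equal to $1$ for $|x|\leq r$ and to $0$ for $|x|\geq2r$, and define the smooth functions
\[
\chi_{t}^{i}(x)=\chi(x-X_{t}^{i}),\qquad\psi_{t}(x)=1-\sum_{i}\chi_{t}^{i}(x)\left(1-|x-X_{t}^{i}|^{2}\right).
\]
Thus $\psi_{t}(x)=|x-X_{t}^{i}|^{2}$ on $B_{i}$, and $r^{2}\leq\psi_{t}\leq1$ outside the discs. Given a smooth solution $\nu\geq0$ of (\ref{Euler}) with total mass $aN$, set
\[
D=\ip{\nu_{t}}{\psi_{t}},\qquad m_{i}=\ip{\nu_{t}}{\chi_{t}^{i}},\qquad W=D+\sum_{i}(m_{i}-a)^{2}.
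\]
In this proof constants may depend on the vortex trajectory, but not on $\nu$ or $t$. Since $\nu\geq0$, the mass outside the discs is at most $D/r^{2}$. Together with $D\leq aN$ and the Cauchy-Schwarz inequality, this gives
\begin{equation}
|\nu_{t}(B_{i})-a|+\int_{B_{i}}|x-X_{t}^{i}|\,\nu_{t}(dx)\leq C\sqrt{W}. \label{close}
\end{equation}

\textbf{Step 2}. We claim that $W'\leq CW$. Let $\varphi$ be one of $\psi,\chi^{1},\dots,\chi^{N}$. The functions $\partial_{t}\varphi$ and $H_{\varphi}$ are bounded, so by (\ref{weak}), discarding the mass outside the discs,
\[
\frac{d}{dt}\ip{\nu_{t}}{\varphi_{t}}=\sum_{i}\int_{B_{i}}\partial_{t}\varphi_{t}\,d\nu_{t}+\sum_{i,j}\int_{B_{i}\times B_{j}}H_{\varphi_{t}}\,d(\nu_{t}\otimes\nu_{t})+O(D).
\]
For $\varphi=\chi^{l}$ all these integrands vanish, hence $m_{l}'=O(D)$.

For $\varphi=\psi$, write $K_{ij}=K(X_{t}^{i}-X_{t}^{j})$. At $x=X_{t}^{i}+v\in B_{i}$ and $y=X_{t}^{j}+w\in B_{j}$ we have
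\begin{align*}
\partial_{t}\psi_{t}(x)&=-2a\sum_{l}K_{il}\cdot v,\\
H_{\psi_{t}}(x,y)&=K(x-y)\cdot(v-w)=K_{ij}\cdot(v-w)+O(|v|^{2}+|w|^{2}).
\end{align*}
For $i\neq j$ the last equality holds because $K$ has bounded gradient at distance at least $2r$ from the origin. For $i=j$ it is the second bound in (\ref{K}), as $K_{ii}=0$. The remainder integrates to $O(D)$. Using $K_{ji}=-K_{ij}$ and then (\ref{close}), we obtain
\[
D'=2\sum_{i,j}\left(\nu_{t}(B_{j})-a\right)K_{ij}\cdot\int_{B_{i}}(x-X_{t}^{i})\,\nu_{t}(dx)+O(D)=O(W).
\]
Since the $m_{l}$ are bounded, the claim follows.

\textbf{Step 3}. Let $\nu_{0}$ be the convolution of $a\sum_{i}\delta_{X_{0}^{i}}$ with a smooth probability density supported in $\{|x|\leq\sigma\}$, $\sigma<r$, and let $\nu$ be the corresponding smooth solution. Then $W(0)\leq aN\sigma^{2}$, so $W\leq C\sigma^{2}$ on $[0,T]$ by Gronwall's lemma. By (\ref{close}) and the bound on the mass outside the discs,
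\[
\sup_{t}\Big|\Big\langle\nu_{t}-a\sum_{i}\delta_{X_{t}^{i}},e_{k}\Big\rangle\Big|\leq C\min\left(1,\sigma\Vert e_{k}\Vert_{C^{1}}\right),
\]
where the bound by a constant comes from the total mass. Square, multiply by $\lambda_{k}^{-1-\delta}$ and sum over $k$. Dominated convergence shows that $\nu$ tends to the vortex path in $\X$ as $\sigma\rightarrow0$.
\end{proof}

\subsection{Random point vortices and their moments}

Let $X_{0}^{1},\dots,X_{0}^{N},b_{1},\dots,b_{N}$ be independent, with $X_{0}^{i}$ uniform on $\T$ and $b_{i}$ uniform on $\{0,2\}$. Let $X_{t}$ solve (\ref{ODE}) with all intensities equal to $1/\sqrt{N}$, and set
\begin{equation}
\omega_{t}^{N}=\frac{1}{\sqrt{N}}\sum_{i=1}^{N}\left(\delta_{X_{t}^{i}}-b_{i}\right). \label{omegaN}
\end{equation}
The background is random only in order to produce the Gaussian average of white noise. By (\ref{shiftH}), $\omega^{N}$ satisfies (\ref{weak}). By Proposition \ref{blobs} and (\ref{shift}),
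\begin{equation}
\omega^{N}\in\Sm\quad\text{almost surely.} \label{inS}
\end{equation}
Since the flow preserves Lebesgue measure, $\omega^{N}$ is stationary, and at each fixed time the measures $\eta_{i}=\delta_{X_{t}^{i}}-b_{i}$ are independent and identically distributed. From $\E b_{i}=1$ and $\E b_{i}^{2}=2$ we get, for bounded Borel $\phi$ and integers $p\geq1$,
\begin{equation}
\E\ip{\eta_{i}}{\phi}=0,\qquad\E\ip{\eta_{i}}{\phi}^{2}=\Vert\phi\Vert_{L^{2}}^{2},\qquad\E\ip{\eta_{i}}{\phi}^{2p}\leq C_{p}\Vert\phi\Vert_{\infty}^{2p}. \label{eta}
\end{equation}

\begin{lemma}
\label{moments}Let $\phi$ and $f$ be bounded Borel functions on $\T$ and $\T\times\T$, with $f(x,x)=0$ for all $x$. Then, with constants independent of $N$ and $t$,
\[
\E\ip{\omega_{t}^{N}}{\phi}^{2p}\leq C_{p}\Vert\phi\Vert_{\infty}^{2p},\qquad\E\ip{\omega_{t}^{N}\otimes\omega_{t}^{N}}{f}^{2}\leq C\Vert f\Vert_{L^{2}}^{2}.
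\]
\end{lemma}

\begin{proof}
In the expansion of $(\sum_{i}\ip{\eta_{i}}{\phi})^{2p}$, a term in which some index occurs exactly once has mean zero. At most $C_{p}N^{p}$ terms remain, and each is bounded by H\"older's inequality and (\ref{eta}). This proves the first estimate.

For the second we may take $f$ symmetric. With $F_{ij}=\ip{\eta_{i}\otimes\eta_{j}}{f}$,
\[
\ip{\omega_{t}^{N}\otimes\omega_{t}^{N}}{f}=\frac{2}{N}\sum_{i<j}F_{ij}+\frac{1}{N}\sum_{i}F_{ii}.
\]
For $i<j$, averaging $F_{ij}$ over either $\eta_{i}$ or $\eta_{j}$ gives zero, so these variables are pairwise orthogonal. Using (\ref{eta}) twice,
\[
\E F_{ij}^{2}=\E\int\ip{\eta_{j}}{f(x,\cdot)}^{2}dx=\Vert f\Vert_{L^{2}}^{2}.
\]
Hence the first term has second moment at most $2\Vert f\Vert_{L^{2}}^{2}$. The second term is the average of the variables $F_{ii}=-2b_{i}\int f(X_{t}^{i},y)\,dy+b_{i}^{2}\iint f$, each of which satisfies $(\E F_{ii}^{2})^{1/2}\leq8\Vert f\Vert_{L^{2}}$.
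\end{proof}

\section{Main results}

The probabilistic form of Theorem \ref{main} is the following.

\begin{theorem}
\label{thmQ}The laws $Q^{N}$ of the processes (\ref{omegaN}) are tight on $\X$. Every limit point $Q$ has the following properties:

i) it is stationary, its marginal at each time is $\mu$, and $\int J\,dQ<\infty$;

ii) $Q(\Sm)=1$.
\end{theorem}

If a process $\omega$ satisfies $\E J(\omega)<\infty$, then by (\ref{CS}) the convergence in Theorem \ref{main} (i) also holds in mean square, with values in $L^{2}(0,T)$. It is therefore a solution in the sense of \cite[Definitions 17 and 18]{Fla} whenever its marginals are $\mu$, or have uniformly bounded densities with respect to $\mu$. So the next statement contains Theorems 24 and 25 of \cite{Fla}.

\begin{theorem}
\label{thmGauss}Let $\rho_{0}\in C_{b}(H^{-1-})$ be a probability density with respect to $\mu$. Consider the vortex system $\widetilde{\omega}_{t}^{N}=N^{-1/2}\sum_{i}\xi_{i}\delta_{X_{t}^{i}}$, whose data $(\xi_{i},X_{0}^{i})_{i\leq N}$ have law proportional to
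\[
\rho_{0}(\widetilde{\omega}_{0}^{N})\,\left(N(0,1)\otimes\mathrm{Leb}\right)^{\otimes N}.
\]
A subsequence of these systems can be realized on one probability space so as to converge almost surely in $\X$ to a process $\omega$ with $\E J(\omega)<\infty$. The law of $\omega_{t}$ is $\rho_{t}\mu$, where $\rho$ is jointly measurable and $0\leq\rho\leq\Vert\rho_{0}\Vert_{\infty}$. If $\rho_{0}=1$, then $\omega$ is stationary with marginal $\mu$.
\end{theorem}

\subsection{Proof of Theorem \ref{thmQ}\label{sect proof}}

\textbf{Step 1} (tightness). Let $g_{k}(t)=\ip{\omega_{t}^{N}}{e_{k}}$. By (\ref{weak}), (\ref{H}) and Lemma \ref{moments}, we have $\E g_{k}'(t)^{2}\leq C\lambda_{k}^{2}$, and each moment of $g_{k}(t)$ is bounded uniformly in $k,t,N$. For an integer $p\geq1$, the Cauchy-Schwarz inequality then gives
\[
\E\sup_{t}g_{k}^{2p}\leq\E g_{k}(0)^{2p}+2p\int_{0}^{T}\E\left[|g_{k}|^{2p-1}|g_{k}'|\right]dt\leq C_{p}\lambda_{k},
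\]
whence $\E\sup_{t}g_{k}^{2}\leq C_{p}\lambda_{k}^{1/p}$. Therefore each of the functionals
\[
V_{0}(\omega)=\sum_{k}\lambda_{k}^{-4}I\left(\ip{\omega_{\cdot}}{e_{k}}\right),\qquad V_{p}(\omega)=\sum_{k}\lambda_{k}^{-1-2/p}\sup_{t}\ip{\omega_{t}}{e_{k}}^{2}\quad(p\geq1)
\]
has $Q^{N}$-expectation bounded in $N$. Given $\gamma>0$, Markov's inequality provides numbers $L_{p}$ such that the set $A=\{V_{p}\leq L_{p}\text{ for all }p\geq0\}$ satisfies $Q^{N}(A)\geq1-\gamma$ for all $N$.

This set is relatively compact in $\X$. Indeed, by the bounds on $V_{0}$ and $V_{1}$ and the Ascoli-Arzel\`a theorem, any sequence in $A$ has a subsequence along which every Fourier coefficient converges uniformly in time. The modes $|k|>R$ contribute at most $R^{-2/p}L_{p}$ to $\sup_{t}\Vert\omega_{t}\Vert_{H^{-1-3/p}}^{2}$. So the subsequence is Cauchy in $C([0,T];H^{-1-3/p})$ for every $p$.

\medskip
\noindent\textbf{Step 2} (property (i)). Let $Q$ be the weak limit of a subsequence of $Q^{N}$. Stationarity passes to the limit, because evaluations at fixed times are continuous on $\X$. By (\ref{eta}) and the central limit theorem, $\ip{\omega_{t}^{N}}{\phi}$ converges in law to $N(0,\Vert\phi\Vert_{L^{2}}^{2})$, so every marginal of $Q$ is $\mu$. By (\ref{weak}), Lemma \ref{moments} and (\ref{H}),
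\[
\E J(\omega^{N})=\sum_{n,k}\lambda_{k}^{-4}\int_{0}^{T}\E\ip{\omega_{t}^{N}\otimes\omega_{t}^{N}}{H_{e_{k}}-H_{e_{k}}^{n}}^{2}dt\leq C\sum_{n}\epsilon_{n}^{2}\sum_{k}\lambda_{k}^{-2}<\infty.
\]
Since $J$ is nonnegative and lower semicontinuous, the portmanteau theorem gives the same bound for $\int J\,dQ$.

\medskip
\noindent\textbf{Step 3} (property (ii)). The set $\Sm$ is closed and $Q^{N}(\Sm)=1$ by (\ref{inS}). The portmanteau theorem gives $Q(\Sm)=1$. \qed

\section{Proof of Theorem \ref{thmGauss}\label{sect Gauss}}

\textbf{Step 1} (no collapse). We use a form of the argument of D\"urr and Pulvirenti \cite{DP}. Fix real intensities $a_{i}$, let $\Phi_{t}$ be the local flow of (\ref{ODE}) on $U$, and let $\tau(x)$ be the lifetime of the trajectory from $x$. The map $\Phi_{t}$ is injective and volume preserving on $\{\tau>t\}$. The derivative of $\mathcal{H}$ along the flow is
\[
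h(x)=\sum_{i,j,l\text{ distinct}}a_{l}\,\nabla G(x^{i}-x^{j})\cdot K(x^{i}-x^{l}),
\]
since the terms with $j=l$ vanish. By (\ref{K}), $h$ is integrable. For every $S>0$,
\[
\int_{U}\int_{0}^{\tau(x)\wedge S}|h(\Phi_{t}x)|\,dt\,dx\leq S\Vert h\Vert_{L^{1}}<\infty.
\]
Hence, for almost every $x$, $\mathcal{H}(\Phi_{t}x)$ is bounded on $[0,\tau(x)\wedge S)$. The trajectory then stays in a compact subset of $U$, so $\tau(x)>S$. Thus the flow is global for almost every $x$ and preserves Lebesgue measure.

\medskip
\noindent\textbf{Step 2} (convergence in law). Let first $\rho_{0}=1$. By Step 1, applied conditionally on the $\xi_{i}$, the process $\widetilde{\omega}^{N}$ is a stationary solution of (\ref{weak}), and at each time the measures $\eta_{i}=\xi_{i}\delta_{X_{t}^{i}}$ are independent and identically distributed. They satisfy (\ref{eta}), and Lemma \ref{moments} holds with the same proof, now with $F_{ii}=0$. Steps 1 and 2 of Section \ref{sect proof} use nothing else. So the laws $\widetilde{Q}^{N}$ of these processes converge along a subsequence to a law $\widetilde{Q}$ with property (i) of Theorem \ref{thmQ}.

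For general $\rho_{0}$, the law of the vortex path is $Z_{N}^{-1}\rho_{0}(\omega_{0})\widetilde{Q}^{N}(d\omega)$, where $Z_{N}$ is the normalizing constant. Since $\rho_{0}$ is bounded and continuous, along the same subsequence $Z_{N}\rightarrow1$ and these laws converge to
\[
\rho_{0}(\omega_{0})\,\widetilde{Q}(d\omega)\leq\Vert\rho_{0}\Vert_{\infty}\,\widetilde{Q}(d\omega).
\]
Under the limit law, $J$ is therefore integrable and the marginals satisfy $\mu_{0}=\rho_{0}\mu$ and $\mu_{t}\leq\Vert\rho_{0}\Vert_{\infty}\mu$. To choose the densities jointly measurable, take refining finite partitions which generate the Borel sets of $H^{-1-}$. For $t>0$ let $\rho_{t}(\zeta)$ be the upper limit of $\mu_{t}(A)/\mu(A)$ along the cells $A\ni\zeta$, with $0/0=0$. By martingale convergence, $\mu_{t}=\rho_{t}\mu$.

\medskip
\noindent\textbf{Step 3} (almost sure convergence). Skorokhod's theorem gives copies of the vortex paths which converge almost surely in $\X$. Enlarge the probability space and, for each $N$ in the subsequence, sample the data $(\xi_{i},X_{0}^{i})_{i\leq N}$ from their regular conditional law given the path. Data and path then have their original joint law, so each copy is almost surely the vortex system generated by its data. \qed

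\section{Proof of Theorem \ref{main}}

By Theorem \ref{thmQ} and Prohorov's theorem, the sequence $Q^{N}$ has a limit point $Q$, and the Borel set $\Sm\cap\{J<\infty\}$ has $Q$-measure one. Each path in this set has property (i) by Lemma \ref{lemmaJ}, and property (ii) by the definition of $\Sm$.

As $\X$ is Polish, this set contains a countable union of compact sets which still has $Q$-measure one. The image of that union under $\omega\mapsto\omega_{0}$ is a countable union of compact sets, hence Borel, and it has $\mu$-measure one. Removing from it the null set of Section \ref{sect WN}, we obtain $\mathcal{IC}_{0}$. \qed

\section{Remarks on the two approximations}

As in \cite{AC} and \cite{Fla}, no uniqueness is obtained. In particular we do not know whether identical vortices and vortices with Gaussian intensities have the same limit points. Theorem \ref{main} needs only one limit law concentrated on $\Sm$, and we have taken it from the first family. That the limits of the second family are also approximated by classical solutions is not part of that statement; it is deduced in \cite{Fla} from \cite{MP93}. Proposition \ref{blobs} does not apply to them, since for a vorticity of both signs $\ip{\nu_{t}}{\psi_{t}}$ does not control the mass outside the discs.

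\end{document}
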